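\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$ \par \vspace*{2mm}}
\newcommand{\claim}[1]{\par\vspace{2mm}\noindent{\it Claim #1.} }
\newcommand{\pclaim}[1]{\par\vspace{2mm}\noindent{\it Proof of Claim #1.} }
\def\o{\omega}
\def\la{\langle}
\def\ra{\rangle}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\CA{{\mathcal A}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\Large\bf From Degrees to Structures:\\[2mm]
Atomic Posets of Colorings and a Question of Zucker}
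\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that a countable $\o$-categorical relational structure, in particular an ultrahomogeneous structure in a finite language, has finite big Ramsey degrees iff it admits a big Ramsey structure. The same holds for an ultrahomogeneous structure whose automorphism group is Roelcke precompact, or whose small Ramsey degrees are bounded in each size. For all these structures this answers a question of Zucker. The proof rests on the atomicity of the pre-orders obtained by restricting colorings to copies.

{\sl 2020 Mathematics Subject Classification}: 05D10, 03C15, 03C35, 03E02.

{\sl Keywords}: isomorphic substructure, atomic poset, big Ramsey degree, big Ramsey structure.
\end{abstract}

\section{Introduction}

If the ordered pairs of distinct natural numbers are colored with finitely many colors, then at most two colors remain on some infinite set, and the coloring ``increasing or decreasing'' shows that two are needed. For $n$-tuples the corresponding number is $n!$, and one relation, $<$, gives an extremal coloring for all $n$ at once. For the $n$-element chains and the copies of the rational line the numbers are $1,2,16,272,\dots$ \cite{Dev}. Here again one expansion, obtained by arranging $\Q$ in a binary tree, serves for all $n$.

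Such numbers are called {\it big Ramsey degrees} and such expansions {\it big Ramsey structures}; the definitions are given below. Zucker \cite{Zuc} introduced big Ramsey structures in order to connect the degrees with topological dynamics, and asked whether each countable ultrahomogeneous structure with finite big Ramsey degrees admits one (see also the surveys \cite{Dob,HZ}). Big Ramsey structures are known for many particular structures, for example for the Rado graph \cite{LSV,Zuc} and for the limits of finitely constrained binary free amalgamation classes \cite{Bal}. As far as we know, each of them was obtained from an exact description of the degrees. We show that finiteness is sufficient.

\begin{te}\rm\label{Tmain}
Let $\X$ be a countable relational structure satisfying one of the following conditions:

(i) $\X$ is $\o$-categorical (for example, ultrahomogeneous in a finite language);

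(ii) $\X$ is ultrahomogeneous and $\Aut(\X)$ is Roelcke precompact;

(iii) $\X$ is ultrahomogeneous and, for each $n$, the small Ramsey degrees of its $n$-element substructures have a finite upper bound.

\noindent
Then $\X$ has finite big Ramsey degrees iff it admits a big Ramsey structure.
\end{te}

An expansion $\X^*$ of $\X$ is {\it recurrent} iff each copy of $\X$ in it contains a copy of $\X^*$ (see \cite{HZ}). The same method gives a finite basis theorem for expansions.

\begin{te}\rm\label{Tbasis}
Let $\X$ be a countable $\o$-categorical relational structure with finite big Ramsey degrees and $L'$ a finite set of new relation symbols. Then

(a) There are finitely many recurrent $L'$-expansions of $\X$ such that each $L'$-expansion of $\X$ contains a copy of one of them;

(b) If some $L'$-expansion of $\X$ is a big Ramsey structure, then so is some recurrent $L'$-expansion.
\end{te}

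Zucker's question allows arbitrary countable languages, and Theorem \ref{Tmain} leaves it open for ultrahomogeneous structures satisfying neither (ii) nor (iii). We do not know whether any such structure has finite big Ramsey degrees.

Our approach is related to the work of Kurili\'c \cite{Kur}, who regards the set $\P(\X)$ of copies of $\X$ as a forcing notion and classifies structures by its atoms and its separative quotient. For a countable indivisible structure the poset $\la\P(\X),\subset\ra$ is atomless, by a theorem of Pouzet (see \cite{Kur}). We replace each copy by the trace which a coloring leaves on it. The resulting pre-orders turn out to be atomic, with finitely many atoms up to compatibility, even if the embeddings are required to fix a given finite set (Sections \ref{Spointed} and \ref{Satoms}).

This is what replaces compactness. Extremal colorings for finitely many sizes can always be made coherent \cite{Zuc}, but a pointwise limit of extremal colorings need not be extremal: the Sierpi\'nski colorings given by enumerations of $\Q$ can converge to a constant. Using atoms we choose the approximations so that the limit is itself a trace on a copy (Sections \ref{Sbrs} and \ref{Srec}). The choice follows the classical Mittag-Leffler argument for inverse limits. In Section \ref{Stypes} we reduce case (iii) to case (ii).

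We fix the notation. Languages are countable and relational, the domain of $\X$ is $\o$, and $n=\{0,\dots,n-1\}$. The letters $A,B,F$ denote non-empty finite subsets of $\o$, and also the substructures of $\X$ which they carry. $\Emb(\X)$ is the monoid of self-embeddings of $\X$ and $E_A=\Emb(A,\X)$ is the set of embeddings of $A$ into $\X$. Two structures are {\it equimorphic} iff each embeds in the other.

A {\it coloring} is a function with finite range. For a coloring $c$ of $E_A$ and $f\in\Emb(\X)$ we define $c\cdot f$ by
$$(c\cdot f)(a)=c(f\circ a).$$
So $(c\cdot f)\cdot g=c\cdot(f\circ g)$ and $\ran(c\cdot f)\subset\ran(c)$. The coloring $c$ is {\it unavoidable} iff $\ran(c\cdot f)=\ran(c)$, for all $f\in\Emb(\X)$. The {\it big Ramsey degree} $T(A)$ is the least $k$ such that for each coloring $c$ of $E_A$ there is $f\in\Emb(\X)$ with $|\ran(c\cdot f)|\leq k$. We say that $\X$ {\it has finite big Ramsey degrees} iff such a $k\in\o$ exists for each $A$.

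If $\X^*$ is an expansion of $\X$ and $a$ is an embedding of some structure into $\X$, then $\X^*\cdot a$ is the unique expansion of that structure for which $a$ is an embedding into $\X^*$. The expansion $\X^*$ is a {\it big Ramsey structure} iff, for each $A$, the mapping $a\mapsto\X^*\cdot a$ is an unavoidable coloring of $E_A$ with exactly $T(A)$ values. In particular, the degrees are then finite.

The {\it small Ramsey degree} $t(A)$ is the least $k$ such that for each $B$ and $r$ there is $F$ with the following property: each $r$-coloring of $\Emb(A,F)$ takes at most $k$ values on $h\circ\Emb(A,B)$, for some $h\in\Emb(B,F)$. Finally, if $\X$ is ultrahomogeneous, the group $\Aut(\X)$ is {\it Roelcke precompact} iff it has finitely many orbits on $E_F\times E_F$, for each $F$.

\section{Posets of colorings}

For a finite family $\CA$ of non-empty finite subsets of $\o$ and $r\geq1$, let $E_\CA$ be the (disjoint) union $\bigcup_{A\in\CA}E_A$ and let $\Col(\CA,r)$ be the set of all $c:E_\CA\to r$. The coloring $c\cdot f$ is defined as above. For $n\in\o$ let
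$$\Emb_n(\X)=\{f\in\Emb(\X):f(x)=x\mbox{ for all }x<n\}$$
and define the pre-order $\leq_n$ on $\Col(\CA,r)$ by
$$d\leq_n c\;\Leftrightarrow\;\exists f\in\Emb_n(\X)\;\;d=c\cdot f.$$
Clearly $d\leq_{n+1}c$ implies $d\leq_n c$. If $f,g\in\Emb(\X)$ and $g[\o]\subset f[\o]$, then $c\cdot g\leq_0c\cdot f$, so $\leq_0$ reflects the inclusion of copies.

\begin{lem}\rm\label{Lfusion}
(a) If $f_n\in\Emb_n(\X)$, for $n\in\o$, then there are $g_n\in\Emb_n(\X)$, $n\in\o$, such that $g_n=f_n\circ g_{n+1}$.

(b) If $c_{n+1}\leq_nc_n$, for all $n\in\o$, then there is $d$ such that $d\leq_nc_n$, for all $n\in\o$.

(c) If $d\leq_nc$, then $d(a)=c(a)$ whenever $\ran(a)\subset n$.
\end{lem}
\pf
(a) Since $f_k(x)=x$ for $k>x$, the sequence $(f_n\circ\dots\circ f_k)(x)$, $k\geq n$, is eventually constant. Let $g_n(x)$ be its eventual value. On each finite set $g_n$ agrees with an element of $\Emb_n(\X)$, so $g_n\in\Emb_n(\X)$. The equality follows from the definition.

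(b) Let $c_{n+1}=c_n\cdot f_n$, where $f_n\in\Emb_n(\X)$. By (a) we have $c_n\cdot g_n=c_{n+1}\cdot g_{n+1}$, for all $n$, and we take this coloring for $d$.

(c) If $f\in\Emb_n(\X)$ and $\ran(a)\subset n$, then $f\circ a=a$.
\epf

The following observations are standard.

\begin{fac}\rm\label{Fbasic}
(a) If $T(A)$ is finite, there is an unavoidable coloring of $E_A$ with $T(A)$ values.

(b) Equimorphic structures have the same big Ramsey degrees, and if one of them admits a big Ramsey structure, so does the other.
\end{fac}
\pf
(a) By the minimality of $T(A)$ there is $c$ such that each $c\cdot f$ has at least $T(A)$ values. Some $c\cdot f$ has exactly $T(A)$ values, and this coloring is unavoidable.

(b) Let $u:\X\hookrightarrow\Y$ and $v:\Y\hookrightarrow\X$. If $c$ is a coloring of $\Emb(A,\Y)$, $f\in\Emb(\X)$, and $a\mapsto c(u\circ f\circ a)$ has at most $k$ values on $E_A$, then $c\cdot(u\circ f\circ v)$ has at most $k$ values. By symmetry the degrees are equal.

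Let $\Y^*$ be a big Ramsey structure for $\Y$, $\X^*=\Y^*\cdot u$ and $f\in\Emb(\X)$. The expansions $\X^*\cdot(f\circ a)$, $a\in E_A$, are among the $T(A)$ expansions $\Y^*\cdot b$, $b\in\Emb(A,\Y)$. They include all the expansions $\Y^*\cdot(u\circ f\circ v\circ b)$ so, by unavoidability, none is missing.
\epf

\section{Copies through a finite set}\label{Spointed}

We say that $\X$ has {\it finite pointed degrees} iff for each $n$ and $A$ there is $k\in\o$ such that for each coloring $c$ of $E_A$ there is $f\in\Emb_n(\X)$ with $|\ran(c\cdot f)|\leq k$.

Two embeddings $a,b\in E_A$ have {\it the same type over} $n$ iff there is an embedding $h$ of the substructure $n\cup a[A]$ into $\X$ which is the identity on $n$ and satisfies $h\circ a=b$. We consider two conditions.

\vspace{1mm}
(H1) For each $f\in\Emb(\X)$ and $n$ there is $g\in\Emb(\X)$ with $g\circ f\in\Emb_n(\X)$.

(H2) For each $n$ and $A$, the elements of $E_A$ have finitely many types over $n$.
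\vspace{1mm}

\noindent
The next proof transports a coloring to all positions of a finite set, a device known from adding constants to Ramsey classes (see \cite{Bod}).

\begin{te}\rm\label{Tpointed}
If $\X$ has finite big Ramsey degrees and satisfies (H1) and (H2), then it has finite pointed degrees.
\end{te}
\pf
Let $a_i$, $i<l$, represent the types of the elements of $E_A$ over $n$ and let $B_i=n\cup a_i[A]$. We show that $k=\sum_{i<l}T(B_i)$ works.

If $p:n\to\o$ extends to a self-embedding of $\X$, by (H1) we choose $g_p\in\Emb(\X)$ such that $g_p\circ p$ is the identity on $n$. For the other $p$ let $g_p$ be the identity. Given a coloring $c$ of $E_A$, we define colorings $c_i$ of $E_{B_i}$ by
$$c_i(h)=c(g_{h\upharpoonright n}\circ h\circ a_i).$$
Passing to a smaller copy $l$ times we obtain $f\in\Emb(\X)$ such that $c_i\cdot f$ has at most $T(B_i)$ values, for each $i<l$. Let $f'=g_{f\upharpoonright n}\circ f$. Then $f'\in\Emb_n(\X)$.

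Each $a\in E_A$ is of the form $h\circ a_i$, where $i<l$ and $h\in E_{B_i}$ is the identity on $n$. Since $(f\circ h)\upharpoonright n=f\upharpoonright n$, we have
$$(c\cdot f')(a)=c(g_{f\upharpoonright n}\circ f\circ h\circ a_i)=c_i(f\circ h)\in\ran(c_i\cdot f).$$
Thus $c\cdot f'$ has at most $k$ values.
\epf

\begin{prop}\rm\label{Pclasses}
(a) If $\X$ is ultrahomogeneous and $\Aut(\X)$ is Roelcke precompact, then $\X$ satisfies (H1) and (H2).

(b) Each countable $\o$-categorical structure is equimorphic to an $\o$-categorical structure satisfying (H1) and (H2).
\end{prop}
\pf
(a) In (H1) we take for $g$ an automorphism extending $(f\upharpoonright n)^{-1}$. For (H2) let $F=n\cup A$ and let $e\in E_F$ be the inclusion. Each $a\in E_A$ extends to some $a'\in E_F$. If $\la e,a'\ra$ and $\la e,b'\ra$ are in the same orbit, then $a$ and $b$ have the same type over $n$.

(b) By Saracino's theorem \cite{Sar}, the theory of a countably infinite $\o$-categorical structure $\X$ has an $\o$-categorical model companion. Let $\Y$ be its countable model. Each of the two structures embeds in a countable model of the theory of the other, so they are equimorphic. By model completeness each $f\in\Emb(\Y)$ is elementary and, since $\Y$ is $\o$-categorical, $f\upharpoonright n$ extends to an automorphism. This gives (H1). Condition (H2) holds because, by the Ryll-Nardzewski theorem, $\Aut(\Y)$ has finitely many orbits on $(n+|A|)$-tuples.
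\epf

\section{Atoms}\label{Satoms}

We use the terminology of \cite{Kur} for pre-orders. Elements having a common lower bound are {\it compatible}, and an {\it antichain} is a set of pairwise incompatible elements. An element is an {\it atom} iff all the elements below it are pairwise compatible. A set is {\it dense} iff it has a member below each element.

\begin{fac}\rm\label{Fatoms}
In a pre-order without infinite antichains

(a) The set of atoms is dense and downwards closed;

(b) On the set of atoms compatibility is an equivalence relation with finitely many classes.
\end{fac}
\pf
(a) If there is no atom below $p$, we choose incompatible $p_0,q_0\leq p$, then incompatible $p_1,q_1\leq q_0$, and so on. Then $\{p_n:n\in\o\}$ is an infinite antichain. The second statement is evident.

(b) Let $q$ be an atom, $p'\leq p,q$ and $r'\leq q,r$. Then $p'$ and $r'$ are compatible and, hence, so are $p$ and $r$. This proves transitivity. Representatives of different classes form an antichain.
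\epf

\begin{te}\rm\label{Tatoms}
If $\X$ has finite pointed degrees, then for all $\CA$, $r$ and $n$ the pre-order $\la\Col(\CA,r),\leq_n\ra$ has no infinite antichains.
\end{te}
\pf
The set $\Emb_n(\X)$ is closed under composition. So, treating the members of $\CA$ one by one, we obtain $k\in\o$ such that for each coloring $c$ of $E_\CA$, with any finite number of colors, there is $f\in\Emb_n(\X)$ with $|\ran(c\cdot f)|\leq k$.

Let $c_i\in\Col(\CA,r)$, for $i<m$, where $m>r^k$. We choose such an $f$ for the coloring $c(a)=\la c_i(a):i<m\ra$. Then $c_i\cdot f=\pi_i\circ(c\cdot f)$, where $\pi_i:\ran(c\cdot f)\to r$ is the $i$-th projection. There are at most $r^k$ functions from $\ran(c\cdot f)$ to $r$. So $c_i\cdot f=c_j\cdot f$, for some $i\neq j$, and this is a common lower bound of $c_i$ and $c_j$.
\epf

The atoms of $\la\Col(\CA,r),\leq_n\ra$ will be called {\it $n$-atoms}, and their compatibility classes {\it $n$-classes}.

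\section{Big Ramsey structures}\label{Sbrs}

\begin{te}\rm\label{Tbrs}
Each countable relational structure with finite pointed degrees admits a big Ramsey structure.
\end{te}
\pf
Taking $n=0$ in the definition we see that the degrees $T(A)$ are finite. For $n\geq1$ let $\CA_n$ be the family of all non-empty subsets of $n$ and $r_n=\max\{T(A):A\in\CA_n\}$. Let $D_n$ be the set of all $c\in\Col(\CA_n,r_n)$ such that

\vspace{1mm}
(D1) For $A\in\CA_n$ the coloring $c\upharpoonright E_A$ is unavoidable, with range $\{0,\dots,T(A)-1\}$;

(D2) For $A,B\in\CA_n$, $e\in\Emb(A,B)$ and $a,b\in E_B$,
$$c(a)=c(b)\;\Rightarrow\;c(a\circ e)=c(b\circ e).$$
Clearly, $c\in D_n$ implies $c\cdot f\in D_n$, for each $f\in\Emb(\X)$. For $m\geq n$ and $c\in D_m$ let $c|n$ denote the restriction of $c$ to $E_{\CA_n}$. Then $c|n\in D_n$ and $(c\cdot f)|n=(c|n)\cdot f$. So the sets
$$D_n^m=\{c|n:c\in D_m\},\quad m\geq n,$$
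decrease with $m$ and are downwards closed with respect to each $\leq_k$. The first claim is essentially contained in \cite{Zuc}.

\claim{1} $D_n\neq\emptyset$, for each $n\geq1$.

\pclaim{1} By Fact \ref{Fbasic}(a) some $c$ satisfies (D1). For $B\in\CA_n$ we define a coloring $c_B$ of $E_B$ by
$$c_B(a)=\la c(a\circ e):A\in\CA_n,\ e\in\Emb(A,B)\ra.$$
Let $f\in\Emb(\X)$ be such that $c_B\cdot f$ has at most $T(B)$ values, for each $B\in\CA_n$. One coordinate of $c_B(a)$ is $c(a)$. Hence the partition of $E_B$ induced by $c_B\cdot f$ refines the partition induced by $c\cdot f$, which has exactly $T(B)$ pieces. So the two partitions coincide, and $c\cdot f\in D_n$.

\claim{2} For each $n\geq1$ there is $m_n\geq n$ such that for each $n$-atom $p\in D_n^{m_n}$ and each $m\geq n$ there is $q\in D_n^m$ satisfying $q\leq_np$.

\pclaim{2} By Theorem \ref{Tatoms} and Fact \ref{Fatoms}(b) there are finitely many $n$-classes in $\Col(\CA_n,r_n)$. The set of those which meet $D_n^m$ decreases with $m$, so it is constant from some $m_n$ on. Thus an $n$-atom $p\in D_n^{m_n}$ is compatible with an element of $D_n^m$, for each $m\geq n$. A common lower bound belongs to $D_n^m$, since this set is downwards closed.

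\claim{3} There are $d_n\in D_n$, $n\geq1$, such that $d_{n+1}|n=d_n$.

\pclaim{3} By recursion we choose $n$-atoms $p_n\in D_n^{m_n}$ such that
\begin{equation}\label{Estep}
p_{n+1}|n\;\leq_n\;p_n.
\end{equation}
The atom $p_1$ exists by Claim 1 and Fact \ref{Fatoms}(a). Let $p_n$ be given and $m=m_{n+1}$. By Claim 2 there is $c\in D_m$ such that $c|n\leq_np_n$. By Fact \ref{Fatoms}(a) there is an $(n+1)$-atom $p_{n+1}\leq_{n+1}c|(n+1)$. Then $p_{n+1}\in D_{n+1}^m$ and $p_{n+1}|n\leq_nc|n$, which gives (\ref{Estep}).

By (\ref{Estep}) there are $f_n\in\Emb_n(\X)$ such that $p_{n+1}|n=p_n\cdot f_n$. Let $f_0$ be the identity, let $g_n$ be given by Lemma \ref{Lfusion}(a), and let $d_n=p_n\cdot g_n$. Then $d_n\in D_n$ and
$$d_{n+1}|n=(p_{n+1}|n)\cdot g_{n+1}=p_n\cdot(f_n\circ g_{n+1})=p_n\cdot g_n=d_n.$$

\vspace{2mm}\noindent
Now let $d=\bigcup_{n\geq1}d_n$. Let $\X^*$ be the expansion of $\X$ by the relations
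$$\rho_{A,i}=\{\la a(x_1),\dots,a(x_k)\ra:a\in E_A\land d(a)=i\},$$
where $A=\{x_1<\dots<x_k\}$ and $i<T(A)$. For $a\in E_B$, a tuple $\la y_1,\dots,y_k\ra$ from $B$ satisfies $\rho_{A,i}$ in $\X^*\cdot a$ iff the mapping $e:x_j\mapsto y_j$ belongs to $\Emb(A,B)$ and $d(a\circ e)=i$. Hence, for $a,b\in E_B$,
$$\X^*\cdot a=\X^*\cdot b\;\Leftrightarrow\;\forall A\;\forall e\in\Emb(A,B)\;\;d(a\circ e)=d(b\circ e)\;\Leftrightarrow\;d(a)=d(b).$$
In the last equivalence ``$\Leftarrow$'' is (D2), and for ``$\Rightarrow$'' we take the identity of $B$ for $e$. By (D1), $\X^*$ is a big Ramsey structure.
\epf

\section{Recurrent colorings}\label{Srec}

A coloring $d\in\Col(\CA,r)$ will be called {\it recurrent} iff $q\leq_0d$ implies $d\leq_0q$.

\begin{te}\rm\label{Trec}
Let $\X$ have finite pointed degrees and let $D\subset\Col(\CA,r)$ be downwards closed with respect to $\leq_0$. Then

(a) For each $c\in D$ there is a recurrent $d\leq_0c$;

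(b) Some finite set of recurrent colorings is dense in $\la D,\leq_0\ra$.
\end{te}
\pf
(a) For $p\in\Col(\CA,r)$ let $S_n(p)$ be the set of the $(n+1)$-classes having a member $q\leq_np$. This set is finite, and $p'\leq_np$ implies $S_n(p')\subset S_n(p)$. We call $p$ {\it $n$-stable} iff $S_n(p')=S_n(p)$, for all $p'\leq_np$. With respect to $\leq_n$, both the $n$-stable colorings and the $n$-atoms form dense downwards closed sets. So we can choose $n$-stable $n$-atoms $c_n$, $n\in\o$, such that $c_0\leq_0c$ and $c_{n+1}\leq_{n+1}c_n$. By Lemma \ref{Lfusion}(b) there is $d$ such that $d\leq_nc_n$, for all $n$. In particular, $d\leq_0c$.

Let $q_0\leq_0d$. Then $q_0\leq_0c_0$, and by recursion we find $q_n\leq_nc_n$ such that $q_{n+1}\leq_nq_n$. Let $q_n$ be given. The $(n+1)$-class of $c_{n+1}$ belongs to $S_n(c_n)=S_n(q_n)$, so it has a member $q\leq_nq_n$. We take $q_{n+1}\leq_{n+1}q,c_{n+1}$.

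By Lemma \ref{Lfusion}(b) there is $d'$ such that $d'\leq_nq_n\leq_nc_n$, for all $n$. If $a\in E_\CA$ and $\ran(a)\subset n$, then $d'(a)=c_n(a)=d(a)$, by Lemma \ref{Lfusion}(c). Thus $d=d'\leq_0q_0$, and $d$ is recurrent.

(b) Let $M$ be maximal among the antichains of $\la D,\leq_0\ra$ consisting of recurrent colorings. By Theorem \ref{Tatoms} it is finite. For $c\in D$ take a recurrent $d\leq_0c$. There are $p\in M$ and $q\leq_0p,d$, and since $p$ is recurrent we have $p\leq_0q\leq_0c$.
\epf

\section{Structures with infinitely many types}\label{Stypes}

Here we show that Roelcke precompactness follows from the finiteness of big Ramsey degrees, as soon as the small degrees are bounded.

\begin{te}\rm\label{Trp}
Let $\X$ be a countable ultrahomogeneous structure with finite big Ramsey degrees. Let $F$ and $k\geq1$ be such that $t(x[F]\cup y[F])\leq k$, for all $x,y\in E_F$. Then $\Aut(\X)$ has finitely many orbits on $E_F\times E_F$.
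\end{te}
\pf
Let $E=E_F$ and suppose that $O_i$, $i\in\o$, is a one-to-one enumeration of the orbits on $E\times E$. We write $o(x,y)=i$ iff $\la x,y\ra\in O_i$, and $O_i(x)=\{y:o(x,y)=i\}$. Since $\Aut(\X)$ is transitive on $E$, the sets $O_i(x)$ are non-empty, and their sizes do not depend on $x$. We write $fx$ for $f\circ x$ and call the sets $fE$, $f\in\Emb(\X)$, {\it copies}. By ultrahomogeneity $o(fx,fy)=o(x,y)$, and the same holds if $f$ is only an embedding of a substructure containing $x[F]\cup y[F]$.

If $\la x,y\ra\in O_i$ and $B_i=x[F]\cup y[F]$, then $h\mapsto\la hx,hy\ra$ is a bijection from $E_{B_i}$ onto $O_i$, commuting with the action of $\Emb(\X)$. Thus

\vspace{1mm}
$(*)$ each coloring of $O_i$ has at most $T(B_i)$ values on the pairs from some copy.
\vspace{1mm}

\noindent
The first claim uses the reaping of a countable family, as in the proof that an indivisible structure has uncountably many copies \cite{Kur}.

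\claim{1} For each infinite $J\subset\o$ there are $x,z\in E$ and $j\in J$ such that $O_j(z)$ meets $O_i(x)$ for infinitely many $i\in J$.

\pclaim{1} Suppose not, and let $E\times\o=\{\la x_l,n_l\ra:l\in\o\}$. By recursion we can choose $i_l\in J$ such that the sets $O_{i_l}(x_l)$ are pairwise disjoint. For $m>T(F)$ we give the elements of $O_{i_l}(x_l)$ the color $n_l\bmod m$, and the other elements of $E$ the color $0$. A copy containing $x$ meets each $O_i(x)$. So each copy has all $m$ colors, a contradiction.

\claim{2} There are $j\in\o$, an infinite $I\subset\o$ and finite sets $C_z\subset E$, $z\in E$, such that each copy $fE$ contains some $z$ and some $x\in C_z$ satisfying
\begin{equation}\label{Emeet}
\forall i\in I\;\;\;fE\cap O_j(z)\cap O_i(x)\neq\emptyset.
\end{equation}

\pclaim{2} By Claim 1 there are $s,j\in\o$ and an infinite $I$ such that $O_j(z)\cap O_i(x)\neq\emptyset$, for all $i\in I$ and for one, hence each, pair $\la x,z\ra\in O_s$. Then (\ref{Emeet}) holds for each pair $\la x,z\ra\in O_s$ from $fE$. It remains to ensure that each copy contains such a pair with $x\in C_z$.

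If the sets $O_s(x)$ are infinite, we enumerate $E$ in type $\o$ and let $C_z$ be the set of predecessors of $z$. This works, since a copy containing $x$ contains infinitely many elements of $O_s(x)$.

Otherwise, let $J$ be the set of all $i$ such that the sets $O_i(x)$ are finite, and $\cl(x)=\bigcup_{i\in J}O_i(x)$. By Claim 1 the set $J$ is finite, so the sets $\cl(x)$ are finite and of the same size. We have $z\in\cl(x)$ iff the orbit of $z$ under the stabilizer of $x$ is finite, and this relation is reflexive and transitive. So, if $\la x,z\ra\in O_s$, then $\cl(z)\subset\cl(x)$ and, hence, $x\in\cl(x)=\cl(z)$. We put $C_z=\cl(z)$.

\claim{3} For each $s\in\o$ there is a coloring $\chi_s$ of $E\times E$ such that
$$o(x,x')=s\;\land\;\chi_s(x,y)=\chi_s(x',y)\;\Rightarrow\;o(x,y)=o(x',y).$$

\pclaim{3} For $y\in E$ let $G_y$ be the graph on $E$ whose edges are the pairs $\{x,x'\}$ such that $o(x,x')=s$ and $o(x,y)\neq o(x',y)$. These graphs are isomorphic. If their chromatic number is a finite number $r$, we let $\chi_s(\cdot,y)$ be a proper $r$-coloring of $G_y$.

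Suppose that it is infinite and fix $y$. By the de Bruijn--Erd\H os theorem \cite{BE}, the chromatic numbers of the finite subgraphs of $G_y$ are unbounded. So there are $0<l_0<l_1<\dots$ such that the subgraph $G^n$ of $G_y$ induced on $\{x:o(x,y)<l_{n+1}\}$ has no proper coloring with $(l_n+1)^{l_n}$ colors. Let $E=\{y_i:i\in\o\}$ and
$$w_n(x)=\la\min\{o(x,y_i),l_n\}:i<l_n\ra.$$
The function $w_n$ has at most $(l_n+1)^{l_n}$ values, and $w_n(x)$ determines $w_{n'}(x)$, for $n'\leq n$. For $\la x,x'\ra\in O_s$ let $\Delta(x,x')$ be the least $n$ such that $w_n(x)\neq w_n(x')$, and $0$ if there is none.

Let $f\in\Emb(\X)$, $fy=y_i$ and $l_n>i$. The coloring $x\mapsto w_n(fx)$ is not proper on $G^n$, so there is an edge $\{x,x'\}$ of $G^n$, with $\la x,x'\ra\in O_s$, such that $w_n(fx)=w_n(fx')$. The $i$-th terms of $w_{n+1}(fx)$ and $w_{n+1}(fx')$ are the different numbers $o(x,y)$ and $o(x',y)$. Hence $\Delta(fx,fx')=n+1$. Thus on each copy $\Delta$ takes all sufficiently large values, and for $m>T(B_s)$ the coloring $\Delta\bmod m$ contradicts $(*)$.

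\claim{4} For each finite $C\subset E$ there is an infinite $I_C\subset I$ such that for each $y\in E$ the set $\{o(x,y):x\in C\}$ contains at most $k$ elements of $I_C$.

\pclaim{4} Otherwise, by Ramsey's theorem, there is an infinite $I'\subset I$ such that for each $L\in[I']^{k+1}$ there is $y_L\in E$ with $L\subset\{o(x,y_L):x\in C\}$. Let $\chi$ be the product of the colorings $\chi_s$, $s\in o[C\times C]$, and let $r$ be the number of its values. We take a finite $K\subset I'$ with $|K|>k2^r$, and a finite set $B$ containing the ranges of all $x\in C$ and all $y_L$, $L\in[K]^{k+1}$.

Since $t(B_i)\leq k$, applying the definition of the small Ramsey degree successively for $i\in K$, we obtain $h\in E_B$ such that each of the sets
$$S_i=\{\chi(hx,hy):\la x,y\ra\in O_i\land x[F]\cup y[F]\subset B\},\quad i\in K,$$
has at most $k$ elements. By the choice of $K$ there is $L\in[K]^{k+1}$ such that the sets $S_i$, $i\in L$, are equal. For $i\in L$ let $x_i\in C$ satisfy $o(x_i,y_L)=i$. Then $\chi(hx_i,hy_L)=\chi(hx_{i'},hy_L)$, for some different $i,i'\in L$. Since $o(hx_i,hx_{i'})\in o[C\times C]$, Claim 3 gives $i=i'$, a contradiction.

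\vspace{2mm}\noindent
Now let $m>kT(B_j)$. For each $z\in E$ we choose different elements $i(z,n)$, $n<m$, of the set $I_{C_z}$, and define a coloring of $O_j$ by
$$c(z,y)=\{n<m:\exists x\in C_z\;\;o(x,y)=i(z,n)\}.$$
By Claim 4, each color is a subset of $m$ of size at most $k$. By Claim 2, the colors appearing on any copy cover $m$. So each copy has at least $m/k>T(B_j)$ colors, which contradicts $(*)$.
\epf

\section{From degrees to structures}

\noindent{\bf Proof of Theorem \ref{Tmain}.}
If $\X$ admits a big Ramsey structure, its degrees are finite by definition. Conversely, let the degrees be finite. By Theorem \ref{Trp}, (iii) implies (ii). In cases (i) and (ii), by Proposition \ref{Pclasses}, $\X$ is equimorphic to a structure $\Y$ satisfying (H1) and (H2). By Fact \ref{Fbasic}(b) and Theorem \ref{Tpointed}, $\Y$ has finite pointed degrees. By Theorem \ref{Tbrs} it admits a big Ramsey structure and, by Fact \ref{Fbasic}(b), so does $\X$.
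\epf

\noindent{\bf Proof of Theorem \ref{Tbasis}.}
(a) Let $\Y$ be given by Proposition \ref{Pclasses}(b), with $u:\X\hookrightarrow\Y$ and $v:\Y\hookrightarrow\X$. As above, $\Y$ has finite pointed degrees. Since $\Y$ is $\o$-categorical, some finite family $\CA$ represents, up to isomorphism, all its substructures whose size is at most the maximal arity in $L'$.

To an $L'$-expansion $\Y^*$ we assign the coloring $c_{\Y^*}:a\mapsto\Y^*\cdot a$ of $E_\CA$. Its values belong to a fixed finite set, it determines $\Y^*$, and $c_{\Y^*\cdot f}=c_{\Y^*}\cdot f$. So these colorings form a downwards closed set, on which $\leq_0$ corresponds to embeddability of expansions. By Theorem \ref{Trec}(b) there are recurrent $L'$-expansions $\Y_i$, $i<l$, such that each $L'$-expansion of $\Y$ contains a copy of one of them.

Let $\X_i=\Y_i\cdot u$. If $\X^*$ is an $L'$-expansion of $\X$, then for some $i<l$ we have $\X_i\hookrightarrow\Y_i\hookrightarrow\X^*\cdot v\hookrightarrow\X^*$. Also, $\X_i$ is recurrent, because for $f\in\Emb(\X)$
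$$\X_i\hookrightarrow\Y_i\hookrightarrow\Y_i\cdot(u\circ f\circ v)\hookrightarrow\X_i\cdot f.$$

(b) If $\X^*$ is a big Ramsey structure, then so is each $\X^*\cdot f$, $f\in\Emb(\X)$. By (a), one of these expansions is recurrent.
\epf

We finish with some consequences for particular classes.

\vspace{2mm}
{\bf Completion flows.}
Zucker \cite{Zuc} proved that, if a countable ultrahomogeneous structure admits a big Ramsey structure, then its automorphism group has a metrizable universal completion flow, which is unique up to isomorphism. By Theorem \ref{Tmain}, upper bounds on the degrees suffice for this conclusion.

\begin{cor}\rm
If a countable ultrahomogeneous structure $\X$ has finite big Ramsey degrees and satisfies one of (i)--(iii), then $\Aut(\X)$ has a metrizable universal completion flow, unique up to isomorphism.
\end{cor}

{\bf Hypergraphs.}
The generic structure carrying one $k$-uniform hypergraph for each $k\geq2$ is $\o$-categorical and, by \cite{Bra}, has finite big Ramsey degrees. So it admits a big Ramsey structure, and no computation of the degrees is needed.

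\vspace{2mm}
{\bf Ramsey classes in infinite languages.}
Let $\X$ be ultrahomogeneous and suppose that its age has a Ramsey expansion by finitely many relations, for example by a linear order. Then $t(A)$ is at most the number of expansions of $A$, so (iii) holds. By the Ne\v set\v ril--R\"odl theorem \cite{NR} this includes all free amalgamation classes. Theorems \ref{Tmain} and \ref{Trp} now give an alternative: either some big Ramsey degree of $\X$ is infinite, or $\Aut(\X)$ is Roelcke precompact and $\X$ admits a big Ramsey structure.

For example, if $k\geq2$, the group of the generic complete $k$-uniform hypergraph with $\o$ edge labels is not Roelcke precompact. So this structure has an infinite big Ramsey degree, as was first shown by Hubi\v cka, Kone\v cn\'y, Todor\v cevi\'c and Zucker \cite{HKTZ}.

\end{document}
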